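\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{rmk}{Remark}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Orb}{\mathcal{O}}

\title{Involutions of Halphen Pencils of Higher Index and the Elliptic Painlev\'e Mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a Halphen pencil of index $m$, the $m$-th iterate of the elliptic Painlev\'e mapping is autonomous, and for $m\le2$ it is known to be a composition of two involutions. For every $m\ge3$ we determine the pencils on which two involutions still suffice. On a very general pencil of index $m\ge3$, we prove that the $n$-th iterate of the autonomous map needs at least $2+mn/2$ birational involutions. This bound is sharp: in index 4 the minimal number is exactly $2n+2$.
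\end{abstract}

\section{Introduction}
The elliptic Painlev\'e equation, which stands at the top of Sakai's classification \cite{Sakai}, is a birational mapping $T_{ij}$ of the plane. It depends on nine points of a cubic curve and moves two of them at each step. Suppose that these points support a Halphen pencil of index $m$, that is, a pencil of curves of degree $3m$ with nine $m$-fold base points. Then they return to their positions after $m$ steps \cite{KMNOY}, and one obtains an autonomous integrable map $\Phi=T_{ij}^m$.

For $m=1$ this is a QRT map, a composition of two Manin involutions \cite{KMQ}. Alonso and Suris \cite{AS25,AS26} recently found geometric factorizations into two involutions for the other translations of a cubic pencil. For $m=2$, the use of Bertini involutions was proposed in \cite{PSWZ}, and Wei \cite{Wei} proved that $\Phi$ is a composition of two of them. The same paper points out that the construction stops there, since no curve meets the members of a pencil of index $m\ge3$ in exactly two moving points. This leaves open whether involutions of some other kind can be used and, if not, how many are needed.

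Let $\ell(g)$ be the least number of birational involutions with composition $g$. Upper bounds for $\ell(g)$ in terms of the degree were given by D\'eserti \cite{Deserti}. A lower bound has to take into account all involutions of the plane, including those unrelated to the pencil. The length of Blanc and Furter \cite{BF} grows linearly along the powers of $\Phi$, but it gives no such bound, since $\ell(\Phi^n)=2$ for all $n$ when $m\le2$.

In this paper we treat all indices. For $m\ge3$ we give necessary and sufficient conditions for $\ell(\Phi)=2$. They hold on a non-empty locus of codimension four in every index. On a very general pencil of index $m\geq3$ we prove
\[
2+\frac{mn}{2}\ \le\ \ell(\Phi^n)\ \le\ 2+2n\Big\lfloor\frac{m-1}{2}\Big\rfloor .
\]
In particular $\ell(\Phi)=4$ in index 3, and $\ell(\Phi^n)=2n+2$ for all $n\geq1$ in index 4.

The upper bound is a direct extension of the argument of \cite{Wei}. The classification rests on the fact that automorphisms preserve the torsion class of the multiple fibre, see \cite{DM}. For the lower bound we measure displacements along the horospheres of Halphen pencils, whose horoballs were shown to be disjoint in \cite{CC,CGL}, and we borrow lambda lengths and Delaunay triangulations from Epstein and Penner \cite{EP,Penner}. The sharp constant comes from a rigidity property of very general pencils.

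\section{Elliptic Painlev\'e Mapping}
We work over $\mathbb{C}$. Let $P_1,\dots,P_9$ be distinct points of a smooth cubic $C$. We take an inflection point as origin and identify $C$ with $\Pic^0(C)$. Let $X$ be the blow-up of the nine points, $e_0,\dots,e_9$ the usual basis of $\Pic(X)$, and $F=-K_X$ the class of the strict transform of $C$, which we again call $C$. Restriction to $C$ defines the \emph{period map}
\[
\chi:F^\perp\to C,\qquad \delta:=\chi(F)=-(P_1+\dots+P_9).
\]
The points support a Halphen pencil of index $m$ exactly when $\delta$ has order $m$. Then $|mF|$ is a relatively minimal elliptic fibration with $mC$ as a fibre.

The lattice $\Lambda=F^\perp/\Z F$ is negative definite of type $\mathsf E_8$. A \emph{root} is a class of square $-2$ in $F^\perp$ or in $\Lambda$. The isometries of $\Pic(X)$ fixing $F$ form the affine Weyl group $W$. Those acting trivially on $\Lambda$ are the translations
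\[
t_\beta(x)=x+(x\cdot F)\beta-\big(x\cdot\beta+\tfrac12(x\cdot F)\beta^2\big)F,\qquad \beta\in\Lambda .
\]
They act simply transitively on the classes $E$ with $E^2=-1$ and $E\cdot F=1$.

The surface is \emph{unnodal} if it has no $(-2)$-curve. Equivalently, the induced map $\bar\chi:\Lambda\to C/\langle\delta\rangle$ vanishes on no root. We use the following facts about unnodal $X$, see \cite{Harbourne}, \cite{McMullen} and \cite[Section 2]{CD}.
\begin{itemize}
\item[(A)] Every $w\in W$ carries $e_0,\dots,e_9$ to the basis given by another blow-down $X\to\mathbb P^2$. In particular the classes $E$ above are $(-1)$-curves. Contracting one of them, or two disjoint ones, gives a del Pezzo surface.
\item[(B)] $\Aut(X)$ embeds in $W$. An element $w$ comes from an automorphism that preserves $C$ and acts trivially on $\Pic^0(C)$ if and only if $\chi\circ w=\chi$.
\item[(C)] In index $m$, the element $t_{m\beta}$ comes from an automorphism $\tau_\beta$, which is a translation along the fibres.
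\end{itemize}

Following \cite{KMNOY}, one step of $T_{ij}$ replaces $P_i$ and $P_j$ by $\bar P_i=P_i-\delta$ and $\bar P_j=P_j+\delta$. It maps a point $P$ of the plane to $P+P_i-\bar P_j$, computed on the cubic through $P$ and the eight points $P_k$, $k\ne j$. Note that $\bar P_j$ is the ninth base point of this pencil of cubics.

Let $J$ be the Geiser involution of the seven points $P_k$, $k\neq i,j$. Let $I_x$ be the Bertini involution of these seven points together with a further point $x$. The following factorizations were proved in \cite{Wei} for index 2.

\begin{prop}\label{step}
If $X$ is unnodal, one step of $T_{ij}$ equals $J\circ I_{P_i}=I_{\bar P_j}\circ J$. It lifts to an isomorphism of the blow-ups that acts on the Picard lattice as $t_{e_i-e_j}$. In index $m$ we therefore have $T_{ij}^m=\tau_{e_i-e_j}$.
\end{prop}
\begin{proof}
On every smooth cubic of the above pencil,
\[
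J(P)=P_i+\bar P_j-P,\qquad I_{P_i}(P)=2\bar P_j-P,\qquad I_{\bar P_j}(P)=2P_i-P .
\]
This gives both factorizations. The map $I_{P_i}$ is an automorphism of the blow-up of its eight points, and sends $P_j$ to $P_j+2\delta$. The map $J$ is an automorphism of the blow-up of its seven points, and sends $P_i$ and $P_j+2\delta$ to $\bar P_j$ and $\bar P_i$. So the composition lifts to an isomorphism taking $e_j$ to $e_i$. Both factors act as $-1$ on $\Lambda$, hence the composition acts as a translation.
\end{proof}

\section{Main Result}
Define Bertini involutions $B_1,\dots,B_m$ by
\[
B_k=I_{P_i-(k-1)\delta}\quad(k\text{ odd}),\qquad B_k=I_{P_j+k\delta}\quad(k\text{ even}).
\]
For fixed $C$ and $\delta$, the period maps with $\chi(F)=\delta$ form a torsor $\mathcal M$ under $\operatorname{Hom}(\Lambda,C)\cong C^8$. A statement holds for a \emph{very general} pencil if it holds whenever $j(C)\ne0,1728$ and $\chi$ lies outside a suitable countable union of proper closed subsets of $\mathcal M$.

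\begin{thm}\label{main}
Let $P_1,\dots,P_9\in C$ support an unnodal Halphen pencil of index $m$. Let $\Phi=T_{ij}^m$ and $n\ge1$.
\begin{itemize}
\item[(a)] We have $\Phi=B_m\circ\dots\circ B_1$ for even $m$, and $\Phi=J\circ B_m\circ\dots\circ B_1$ for odd $m$. Moreover $\ell(\Phi^n)\le2+2n\lfloor(m-1)/2\rfloor$.
\item[(b)] For $m\ge3$, we have $\ell(\Phi^n)=2$ if and only if $e_i-e_j$ lies in a sublattice $R\subset\Lambda$ of type $\mathsf D_4$ on which $2\bar\chi=0$.
\item[(c)] For $m\ge3$ and a very general pencil, $\ell(\Phi^n)\ge2+mn/2$.
\end{itemize}
On a very general pencil, $\ell(\Phi)=4$ if $m=3$, and $\ell(\Phi^n)=2n+2$ if $m=4$.
\end{thm}

For $m=2$, part (a) is the theorem of \cite{Wei}. The criterion in (b) has a counterpart that holds with no restriction on the pencil.

\begin{thm}\label{weier}
Let $X$ be any Halphen surface of index $m\ge3$, possibly with reducible fibres or a singular cubic. Let $\tau$ be the translation by a section $s$ of infinite order of the Jacobian fibration $\mathcal J$. Then $\ell(\tau)=2$ if and only if, for some affine coordinate $t$ on the base vanishing at the multiple fibre, $\mathcal J$ has a minimal Weierstrass equation
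\[
y^2=x^3+a_4(t)x+a_6(t)
\]
with even polynomials $a_4,a_6$, and $s=(x(t),y(t))$ has $x$ even and $y$ odd.
\end{thm}

\subsection{Factorizations}
\begin{proof}[Proof of Theorem \ref{main}(a)]
By Proposition \ref{step}, the $k$-th step of $T_{ij}$ is $J\circ B_k$ for odd $k$, and $B_k\circ J$ for even $k$. Adjacent copies of $J$ cancel, which gives the formulas. So $\Phi=\iota\,v\,\iota'$, where $\iota,\iota'$ are involutions and $v$ is a product of $2\lfloor(m-1)/2\rfloor$ involutions. Then $\Phi^n$ is a product of $n$ conjugates of $v$ and of $(\iota\iota')^n$. The last factor lies in a dihedral group and needs at most two involutions.
\end{proof}

A translation $\tau$ of infinite order has $\ell(\tau)=2$ exactly when $\iota\tau\iota=\tau^{-1}$ for some involution $\iota$. The $\tau$-orbit of a very general point is Zariski dense in its fibre. So such an $\iota$ permutes the fibres, and it is an automorphism of $X$ by relative minimality.

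\begin{proof}[Proof of Theorem \ref{main}(b)]
Put $\beta=e_i-e_j$ and $C'=C/\langle\delta\rangle$. Suppose that an involution $\iota$ conjugates $\tau_{n\beta}$ to its inverse. It acts on $\Pic^0(C)$ as $\pm1$ and fixes $\delta\ne-\delta$, so it acts trivially. The induced involution $\bar w$ of $\Lambda$ thus satisfies $\bar\chi\circ\bar w=\bar\chi$ and $\bar w\beta=-\beta$.

Every involution of a Weyl group is conjugate to the longest element of a parabolic subgroup that acts as $-1$ on the span of the roots of this subgroup \cite{Richardson}. Hence $R=\ker(\bar w+1)$ is a primitive root sublattice, with components of types $\mathsf A_1$, $\mathsf D_{2k}$, $\mathsf E_7$ or $\mathsf E_8$. Since $\Lambda$ is unimodular, $(1-\bar w)\Lambda=2R^*$. So $\bar\chi$ vanishes on $2R^*\supset2R$.

The root of a component $\mathsf A_1$ would lie in $2R^*$, which is impossible for unnodal $X$. If $R$ contained $\mathsf A_4$, with simple roots $\rho_1,\dots,\rho_4$, then two of the five vectors $0,\rho_1,\rho_1+\rho_2,\dots,\rho_1+\dots+\rho_4$ would have the same image in the four-element group $C'[2]$. Their difference is a root, so this is impossible too. All components are therefore of type $\mathsf D_4$. There is only one, because a primitive sublattice of rank 8 equals $\Lambda$.

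Conversely, let $R$ be as in the statement. Twelve of the sixteen classes in $R/2R$ contain roots, and the other four form $2R^*/2R$. The kernel of $\bar\chi:R/2R\to C'[2]$ has at least four elements and contains no root class. Hence $\bar\chi$ induces an isomorphism $R/2R^*\to C'[2]$. The roots in a non-zero class of $R/2R^*$ are $\pm\rho_1,\dots,\pm\rho_4$, where the $\rho_k$ are orthogonal and $\sum\rho_k\in2R$.

Choose $\eta\in C[2]$ outside the cyclic group $\langle\delta\rangle$, and take the class that maps to $\eta$. Lift its roots to $F^\perp$ so that $\chi(\rho_k)=\eta$ for all $k$. The product of the four reflections is
\[
w(x)=x+\sum_k(x\cdot\rho_k)\rho_k .
\]
For $x\in F^\perp$ the number $\sum_kx\cdot\rho_k$ is even, so $\chi\circ w=\chi$. By (B), $w$ comes from an involution of $X$. It acts as $-1$ on $R$, so it conjugates $\tau_{n\beta}$ to its inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weier}]
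We use Ogg--Shafarevich theory, as recalled in \cite[Section 2.1]{DM}. Since $\mathcal J$ is rational, its group of torsors is the direct sum of the local groups. The summand at $t=0$ is naturally the torsion subgroup of the identity component $\mathcal J_0$ of the fibre. The class $\xi$ of $X$ has order $m$ and lies in this summand. In particular $\mathcal J_0$ is an elliptic curve or $\mathbb C^*$, and the summand is divisible.

Suppose that an involution conjugates $\tau$ to its inverse. It induces an involution $\sigma$ of $\mathcal J$ that preserves the zero section, fixes $\xi$, and sends $s$ to $-s$. If $\sigma$ acted trivially on the base it would be $-1$, contradicting $\xi\ne-\xi$. So we may assume that it acts as $t\mapsto-t$. On the minimal Weierstrass model over $\mathbb C[t]$ it has the form $(x,y,t)\mapsto(u^2x,u^3y,-t)$ with $u\in\mathbb C^*$, and $\sigma^2=1$ gives $u=\pm1$. It acts on $\mathcal J_0$ as multiplication by $u$, so $\xi\ne-\xi$ forces $u=1$. The parity conditions follow.

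Conversely, under these conditions $\mathcal J$ is defined over $\mathbb C(t^2)$, with Galois involution $\sigma(x,y,t)=(x,y,-t)$ acting trivially on $\mathcal J_0$. Write $\xi=2\xi_1$ in the summand at $t=0$. Then $\xi=\xi_1+\sigma\xi_1$ is the restriction of the corestriction of $\xi_1$. So the generic fibre of $X$ descends, as a torsor, to $\mathbb C(t^2)$. Its Galois involution is a birational involution of $X$ that conjugates $\tau$ to the translation by $\sigma s=-s$.
\end{proof}

\begin{rmk}
These involutions permute the members of the pencil non-trivially. This is how they avoid the obstruction noted in \cite{Wei}.
\end{rmk}

\subsection{Polygons of Halphen pencils}
From now on $m\ge3$ and the pencil is very general. In particular we may assume:
\begin{itemize}
\item[(G1)] $\chi(v)$ has infinite order for every $v\in F^\perp\setminus\Z F$.
\item[(G2)] For every $(-1)$-curve on $X$, the only non-trivial automorphism of the del Pezzo surface obtained by contracting it is the Bertini involution.
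\end{itemize}
For (G2), recall that a general del Pezzo surface of degree one has this property \cite[Section 8.8.4]{CAG}, and that its anticanonical pencil contains a curve isomorphic to $C$. One more condition will be imposed in Claim \ref{rigid}.

An automorphism of $X$ acts on $\Pic^0(C)$ as $\pm1$ and fixes $\delta$, so it preserves $\chi$. By (G1) it acts trivially on $\Lambda$. Since $\chi\circ t_\beta=\chi$ only for $\beta\in m\Lambda$, we obtain $\Aut(X)=\{\tau_\beta\}\cong\Z^8$.

The Cremona group $G$ acts by isometries on the Picard--Manin lattice, the direct limit of the Picard lattices of all smooth models of the plane (see \cite{CGL}). For any model $V$, this lattice is the orthogonal sum of $\Pic(V)$ and of the exceptional classes $e_o$ of all points $o$ of $V$, including infinitely near ones.

Let $\Orb$ be the $G$-orbit of $F$. Its elements are primitive, nef and isotropic, so two distinct ones have a positive intersection number. For $F_1=gF$, the model $X_{F_1}=gX$ is the relatively minimal model of the pencil $|mF_1|$, and hence the only model with anticanonical class $F_1$. In particular, the stabilizer of $F$ is $\Aut(X)$.

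Fix a root $\alpha\in F^\perp$. The class $\alpha_{F_1}=g\alpha$ is well defined modulo $F_1$. For $F_2,F_3\in\Orb\setminus\{F_1\}$, put $\lambda_{kl}=\sqrt{F_k\cdot F_l}$ and
\[
\theta_{F_1}(F_2,F_3)=\frac12\,\alpha_{F_1}\cdot\Big(\frac{F_2}{F_1\cdot F_2}-\frac{F_3}{F_1\cdot F_3}\Big).
\]
This function is $G$-invariant, and $\theta_{F_1}(x,y)+\theta_{F_1}(y,z)=\theta_{F_1}(x,z)$. The vector in brackets lies in the negative semidefinite space $F_1^\perp$ and has length $\sqrt2\,\lambda_{23}/(\lambda_{12}\lambda_{13})$. The Cauchy--Schwarz and triangle inequalities in this space give
\begin{equation}\label{CS}
|\theta_{F_1}(F_2,F_3)|\le\frac{\lambda_{23}}{\lambda_{12}\lambda_{13}},\qquad
\lambda_{13}\lambda_{24}\le\lambda_{12}\lambda_{34}+\lambda_{14}\lambda_{23},
\end{equation}
where $F_4\neq F_1$ is a further element of $\Orb$. The second is Ptolemy's inequality.

A \emph{polygon} is a cyclic sequence $(F_0,\dots,F_{k-1})$ in $\Orb$ whose consecutive terms are distinct. Its \emph{twist} is
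\[
\Theta=\sum_l\theta_{F_l}(F_{l+1},F_{l-1}).
\]
If the vertices are distinct and the polygon is triangulated by diagonals, then $\Theta$ is the sum of the twists of the $k-2$ triangles. A triangle is \emph{metric} if its three lengths $\lambda_{kl}$ satisfy the strict triangle inequalities. A \emph{mirror polygon} is one in which the ends of every side are interchanged by some involution in $G$. Involutions fix no element of $\Orb$, since $\Aut(X)$ is torsion-free.

\begin{prop}\label{polygon}
Suppose that $|\Theta|\le2$ for every metric triangle. If $\beta\ne0$ and $\tau_\beta$ is a composition of $k$ involutions, then $\frac m2|\alpha\cdot\beta|\le2(k-2)$.
\end{prop}
\begin{proof}
Let $\tau_\beta=\iota_k\cdots\iota_1$, so that $k\ge2$. Put $g_l=\iota_l\cdots\iota_1$ and $F_l=g_lF$. Then $F_k=F_0=F$, and these classes form a mirror polygon. With $y_l=g_l^{-1}F_{l+1}$ we have $g_l^{-1}F_{l-1}=y_{l-1}$. Hence
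\[
\Theta=\theta_F(y_0,\tau_\beta y_{k-1})+\sum_{l=1}^{k-1}\theta_F(y_l,y_{l-1})=\theta_F(y_{k-1},\tau_\beta y_{k-1})=-\frac m2\,\alpha\cdot\beta ,
\]
because $\tau_\beta^{-1}\alpha=\alpha+m(\alpha\cdot\beta)F$.

We show by induction that every mirror $k$-gon has $|\Theta|\le2(k-2)$. For $k=2$ we have $\Theta=0$. Let $k\geq3$, and consider all mirror $k$-gons with a given twist $\Theta$. If one of them has a repeated vertex, it splits there into two mirror polygons with $k_1+k_2=k$ sides, $k_1,k_2\ge2$, whose twists add up to $\Theta$. Then we are done by induction.

Otherwise, choose such a $k$-gon and a triangulation that minimize the sum, over all triangles, of the product of the three side lengths. The minimum exists because the lengths are square roots of positive integers. It suffices to show that all triangles are metric. If not, take a triangle with sides $\lambda\ge\lambda_1+\lambda_2$ and with $\lambda$ as large as possible.

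Suppose first that the edge of length $\lambda$ is a diagonal. Let $\lambda_3,\lambda_4$ be the other sides of the adjacent triangle, numbered so that $\lambda_1,\dots,\lambda_4$ go around the quadrilateral. Let $\lambda'$ be the length of the other diagonal. Minimality and Ptolemy's inequality give
\[
\lambda(\lambda_1\lambda_2+\lambda_3\lambda_4)\le\lambda'(\lambda_1\lambda_4+\lambda_2\lambda_3),\qquad \lambda\lambda'\le\lambda_1\lambda_3+\lambda_2\lambda_4 .
\]
Eliminating $\lambda'$, we get
\[
\frac{\lambda_1^2+\lambda_2^2-\lambda^2}{\lambda_1\lambda_2}+\frac{\lambda_3^2+\lambda_4^2-\lambda^2}{\lambda_3\lambda_4}\ge0 .
\]
The first term is at most $-2$, so $|\lambda_3-\lambda_4|\ge\lambda$. The adjacent triangle is then not metric and has a side longer than $\lambda$, a contradiction.

Suppose now that this edge is a side of the polygon. Call the triangle $(U,V,Z)$, in the cyclic order of the polygon, and let the involution $\iota$ interchange $U$ and $V$. Replace the chain of sides from $V$ to $Z$ by its image under $\iota$, which runs from $U$ to $\iota Z$, and close up with the side $(\iota Z,Z)$. The result is a triangulated mirror $k$-gon. Its triangles are the old ones or their images, except that $(U,V,Z)$ is replaced by $(U,\iota Z,Z)$. The two triangulations of the $\iota$-invariant quadrilateral $(U,\iota Z,V,Z)$ show that these two triangles have the same twist. The new one has sides $\lambda_1,\lambda_2$ and $\lambda'=\sqrt{Z\cdot\iota Z}$. Minimality gives $\lambda\le\lambda'$, and Ptolemy's inequality gives $\lambda\lambda'\le\lambda_1^2+\lambda_2^2$. This contradicts $\lambda\ge\lambda_1+\lambda_2$.
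\end{proof}

\subsection{The twist of a triangle}
\begin{prop}\label{triangle}
Every metric triangle has $|\Theta|\le2$.
\end{prop}

The proof uses three claims about pencils that are close to each other.

\begin{claim}\label{small}
Let $V$ be a model that is an unnodal blow-up of nine points of a smooth cubic. Let $F''\in\Orb$ and $N=-K_V\cdot F''$. If $N=1$, then
\begin{itemize}
\item[(i)] $F''=-K_V+A_1-e_o$ for a $(-1)$-curve $A_1$.
\end{itemize}
If $N=2$, then one of the following holds:
\begin{itemize}
\item[(ii)] $F''=-K_V+A_1+A_2-e_{o_1}-e_{o_2}$ for disjoint $(-1)$-curves $A_1,A_2$;
\item[(iii)] $F''=-K_V+f-2e_o$ for the class $f$ of a conic bundle on $V$.
\end{itemize}
In (i) and (ii), $X_{F''}$ is obtained by contracting the curves $A_k$ and blowing up the indicated points. In (iii), it is the elementary transform of $V$ at $o$, which lies on a smooth fibre.
\end{claim}
\begin{proof}
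Write $F''=D-\sum m_oe_o$ with $D\in\Pic(V)$ and $m_o\ge0$. On a common resolution, $F''$ is isotropic and orthogonal to the canonical class. So $D^2=\sum m_o^2$ and $N=\sum m_o$. If $N=1$, then $D+K_V$ is a $(-1)$-curve by (A).

If $N=2$, write $D=2E-kK_V+v$, with $E$ a $(-1)$-curve and $v\perp E,K_V$. Changing $E$ alters $v$ by an arbitrary element of $2\mathsf E_8$, so we may assume $v^2\in\{0,-2,-4\}$. We have $D^2=4k-4+v^2\in\{2,4\}$. If $v=0$, then $k=2$ and $F''$ is divisible by 2, which is impossible. If $v^2=-2$, then $k=2$ and (ii) holds with $A_1=E$ and $A_2=E+v-K_V$. If $v^2=-4$, then $k=3$. The class $f=2E-2K_V+v$ is $W$-equivalent to $e_0-e_1$, since the vectors of square $-4$ in $\mathsf E_8$ form one orbit. So (iii) holds.

As $F''$ is nef, the points cannot lie on the curves $A_k$ in (i) and (ii), nor on a singular fibre in (iii). The surfaces described have anticanonical class $F''$, so they equal $X_{F''}$.
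\end{proof}

Let $E$ be a $(-1)$-curve on $X$, contracted to a point $p$ of a del Pezzo surface $S$, and let $I$ be the Bertini involution of $S$. Put $p'=I(p)\in C$. Then $F=-K_S-e_p$ and $F':=IF=-K_S-e_{p'}$. The class $F'$ restricts to $-\delta$ on $C$, so $p'\ne p$. Let $Y$ be the blow-up of $S$ at $p$ and $p'$, and extend $\chi$ to $K_Y^\perp$ by restriction to $C$. Every $\rho\in K_Y^\perp$ can be written as $\rho=v+xF+x'F'$, where $v\in K_S^\perp\cong\Lambda$, $x=\rho\cdot e_p$ and $x'=\rho\cdot e_{p'}$. We have
\begin{equation}\label{Y}
\rho^2=v^2+2xx',\qquad\chi(\rho)=\chi(v)+(x-x')\delta .
\end{equation}
By (G1) and $2\delta\ne0$, no class of square $-2$ in $K_Y^\perp$ has period zero. So $Y$ has no $(-2)$-curve.

\begin{claim}\label{rigid}
Let $F''=gF$. Let $R\subset K_Y^\perp$ be either the root lattice of a del Pezzo surface of degree 1 or 2 dominated by both $Y$ and $X_{F''}$, or the lattice $\langle f,K_V\rangle^\perp\subset\Pic(V)$ of type $\mathsf D_8$ in case (iii) of Claim \ref{small}, with $V$ dominated by $Y$. Then:
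\begin{itemize}
\item for every root $\rho\in R$ there is a root $\rho'\in g^{-1}R$ with $\chi(\rho)=\pm\chi(\rho')$;
\item $R$ is orthogonal to $e_p$ or to $e_{p'}$.
\end{itemize}
\end{claim}
\begin{proof}
In both cases there is a conic bundle $f$ common to $Y$ and $X_{F''}$, with common components $c_1,\dots,c_4$ of four distinct singular fibres, such that $\rho=c_1-c_2$ and all $c_k-c_l$ and $c_k+c_l-f$ lie in $R$. We compute the cross-ratio of these four fibres in two ways.

On $Y$, the conic bundle restricts to a double cover $C\to\mathbb P^1$. With a ramification point as origin, this is the function $\wp$ up to a M\"obius transformation. If $c_k$ meets $C$ at $z_k$, then $\chi(c_k-c_l)=z_k-z_l$ and $\chi(c_k+c_l-f)=z_k+z_l$. The cross-ratio is
\[
\frac{(\wp(z_1)-\wp(z_2))(\wp(z_3)-\wp(z_4))}{(\wp(z_1)-\wp(z_3))(\wp(z_2)-\wp(z_4))}.
\]
It is unchanged when one point of order two is added to all $z_k$, so it is a rational function of the periods. Its zeros and poles are simple, and lie where one of the eight periods $z_1\pm z_2$, $z_3\pm z_4$, $z_1\pm z_3$, $z_2\pm z_4$ vanishes. By \eqref{Y} this defines a rational function on $\mathcal M$.

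The same computation on $X$, with the classes $g^{-1}f$ and $g^{-1}c_k$, defines a second rational function on $\mathcal M$. The two functions take the same finite non-zero value at our $\chi$. Only countably many pairs of functions can arise in this way, since they are determined by lattice data. Our last genericity condition is that $\chi$ avoids the locus where two such functions agree, unless they are identical.

So the two functions are identical, and we compare their divisors. The second has eight components $\{\chi(\rho')=0\}$. They are translates of the kernels of eight pairwise non-proportional roots of $\Lambda$, and each is irreducible because roots are primitive. The first is a signed sum of eight sets $\{\chi(v)=(x'-x)\delta\}$, each of which is empty or a union of parallel translates. All eight directions must occur, so the eight sets coincide with the eight components, one by one. In particular $\{\chi(\rho)=0\}=\{\chi(\rho')=0\}$ for some root $\rho'\in g^{-1}R$. Hence the $\Lambda$-component $v$ of $\rho$ is $\pm\rho'$ modulo $F$, and $\chi(\rho)=\pm\chi(\rho')$.

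It follows that $v^2=-2$, so $xx'=0$ by \eqref{Y}. Thus the quadratic form $(\rho\cdot e_p)(\rho\cdot e_{p'})$ vanishes on all roots of $R$. Evaluating it on sums of simple roots along paths of the connected Dynkin diagram shows that it is zero. So one of its linear factors vanishes on $R$.
\end{proof}

\begin{claim}\label{neighbour}
If $F_1\in\Orb$ and $F\cdot F_1=1$, then $F_1=IF$ for the Bertini involution attached to some $(-1)$-curve $E$ of $X$.
\end{claim}
\begin{proof}
By Claim \ref{small}, $F_1=gF=F+E-e_o$, and both $X$ and $gX$ dominate $S$. Write $g^{-1}e_o=t_\beta E$ and $R=K_S^\perp$. The roots of $g^{-1}R=t_\beta R$ are the classes $\rho-(\rho\cdot\beta)F$, where $\rho$ is a root of $R$. Claim \ref{rigid} and (G1) give $(\rho\cdot\beta)\delta=0$ for all these $\rho$, so $\beta\in m\Lambda$. After composing $g$ with $\tau_{\beta/m}$ we have $gE=e_o$. Then $g$ is a non-trivial automorphism of $S$, and $g=I$ by (G2).
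\end{proof}

\begin{proof}[Proof of Proposition \ref{triangle}]
Let $\lambda_1\le\lambda_2\le\lambda_3<\lambda_1+\lambda_2$ be the side lengths.

\emph{Case 1: $\lambda_1^2\ge2$ and $\lambda_2^2\ge3$.} By \eqref{CS}, $|\Theta|\le(\lambda_1^2+\lambda_2^2+\lambda_3^2)/(\lambda_1\lambda_2\lambda_3)$. This is convex in $\lambda_3$, and on $[\lambda_2,\lambda_1+\lambda_2]$ it is largest at the right end. Its value there is
\[
2\Big(\frac1{\lambda_1}+\frac1{\lambda_2}-\frac1{\lambda_1+\lambda_2}\Big).
\]
This decreases in both variables and is less than $1.94$ at $(\sqrt2,\sqrt3)$.

\emph{Case 2: $\lambda_1^2=\lambda_2^2=2$.} Here $r=\lambda_3^2\le7$. One term of $\Theta$ lies in $\frac14\Z$ and the other two in $\frac1{4r}\Z$. So \eqref{CS} gives
\[
|\Theta|\le\frac{\lfloor2\sqrt r\rfloor}{4}+\frac{\lfloor4\sqrt r\rfloor}{2r}.
\]
For $r=2,\dots,7$ the right side equals $\frac74,\frac74,2,\frac95,\frac74,\frac{55}{28}$.

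\emph{Case 3: $\lambda_1=1$.} By Claim \ref{neighbour} we may assume that the triangle is $(F,F',F'')$ with $F'=IF$. Put
\[
q=F\cdot F'',\qquad r=F'\cdot F'',\qquad d=r-q,\qquad\theta''=\theta_{F''}(F,F').
\]
Since $|\sqrt r-\sqrt q|<1$, and by \eqref{CS}, we have
\begin{equation}\label{basic}
d^2<(\sqrt q+\sqrt r)^2\le2(q+r),\qquad 2qr|\theta''|\le2\sqrt{qr}\le q+r .
\end{equation}
Choose the representative $\alpha$ in $K_S^\perp$. Then $\alpha_{F'}=-\alpha$, and
\[
\Theta=-\frac{(q+r)\,\alpha\cdot F''}{2qr}+\theta''.
\]
Changing the sign of $\alpha$ only changes the sign of $\Theta$, so we assume $\alpha\cdot F''\le0$.

The class $A=-K_S+\alpha$ is a $(-1)$-curve on $S$. It avoids $p$ and $p'$, since $Y$ has no $(-2)$-curve. Contracting it on $Y$ gives an unnodal blow-up $X^*$ of nine points of $C$, with nef anticanonical class $F^*=F+F'+\alpha$. Note that
\[
F=F^*+e_{p'}-A,\qquad F'=F^*+e_p-A .
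\]
Put $N=F^*\cdot F''=q+r-|\alpha\cdot F''|$. Then $2qr(|\Theta|-2)\le\Delta$, where
\[
\Delta=d^2-N(q+r)+2qr|\theta''| ,
\]
and we must show that $\Delta\le0$. For $N\ge3$ this follows from \eqref{basic}. If $N=0$, then $F^*=F''$ and $X^*\cong X$, which is impossible because $\chi(F^*)=\chi(\alpha)$ has infinite order.

It remains to go through the cases of Claim \ref{small} with $V=X^*$. Each time Claim \ref{rigid} is applied, we may interchange $p$ and $p'$ so that the lattice in question is orthogonal to $e_{p'}$.

In case (i), $e_{p'}$ lies in the span of $F^*$ and $A_1$, so $e_{p'}=A_1$. Then $F''=F+A-e_o$, and $e_o\neq A$ because $F''\neq F$. Hence $q=1$ and $r=2$. Now $\theta''\in\frac14\Z$ and $|\theta''|\le1/\sqrt2$, so $|\theta''|\le\frac12$ and $\Delta\le1-3+2=0$.

In case (iii), $e_{p'}$ lies in the rational span of $F^*$ and $f$. Then $e_{p'}^2=-1$ and $e_{p'}\cdot F^*=1$ give $e_{p'}=(f-F^*)/2$. This class meets a component of a singular fibre in $-\frac12$, so the case does not occur.

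In case (ii), put $M=F^*+A_1+A_2$, so that $F''=M-e_{o_1}-e_{o_2}$. Suppose first that one of the two exceptional classes, say $e_{o_1}$, is $A$. Then $Y$ and $X_{F''}$ both dominate the del Pezzo surface of degree one obtained from $Y$ by contracting $A_1$ and $A_2$. By Claim \ref{rigid}, $e_{p'}$ lies in the span of $M-A$, $A_1$ and $A_2$. Since $e_{p'}\cdot A=0$, it equals $A_1$ or $A_2$, say $A_1$. Then $F''=F+A_2-e_{o_2}$. So $q=1$, and $r\le3$ as the triangle is metric. By \eqref{basic}, $\Delta\le(r-1)^2-(r+1)\le0$.

Finally, suppose that neither class is $A$, so that both are orthogonal to $\Pic(Y)$. Let $R\cong\mathsf E_7$ be the root lattice of the surface obtained from $X^*$ by contracting $A_1$ and $A_2$. We have $R\perp e_{p'}$, and hence $R\perp F$. Denote orthogonal projection to $R\otimes\Q$ by a subscript $R$, and put
\[
\varrho=A_1-A_2,\qquad\rho_0=e_p-e_{p'},\qquad\nu=e_{p'}\cdot\varrho,\qquad\epsilon=\rho_0\cdot\varrho .
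\]
The space $\Pic(X^*)\otimes\Q$ is the orthogonal sum of $\langle M,F^*\rangle$, $\Q\varrho$ and $R\otimes\Q$, with $M^2=M\cdot F^*=2$. This gives $(\rho_0)_R^2=-2+\epsilon^2/2$, so $|\epsilon|\le2$. It also gives, for every $(-1)$-curve $c$ on $X^*$,
\[
c\cdot M=\tfrac12\big((c\cdot\varrho)^2-1\big)-c_R^2 .
\]
Apply this to $e_{p'}$ and $e_p$, and use $q=2+e_{p'}\cdot M$ and $r=2+e_p\cdot M$. We find that $\nu$ is odd and
\[
q=\tfrac12(\nu^2+3),\qquad d=u+2,\qquad\text{where }u=\nu\epsilon .
\]
The root $\alpha''=\alpha_{F''}$ is the sum of $\alpha''_R$ and of rational multiples of $F''$ and $e_{o_1}-e_{o_2}$. Only $\alpha''_R$ contributes to $\theta''$. Since $F'=F+\rho_0$,
\[
2qr|\theta''|=qh,\qquad h=|\alpha''_R\cdot(\rho_0)_R| .
\]
Both projections lie in $R^*$, so $h\in\frac12\Z$. By the Cauchy--Schwarz inequality, $h^2\le4-\epsilon^2$. We obtain
\[
\Delta=d^2-2(q+r)+qh=u(u+2)-\tfrac12(4-h)(\nu^2+3).
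\]
If $|\epsilon|=2$, then $h=0$ and $\Delta<0$ by \eqref{basic}. If $\epsilon=0$, then $u=0$ and $\Delta<0$. If $|\epsilon|=1$, then $h\le\frac32$ and $u=\pm\nu$ is odd, so $\Delta\le-\frac14(u-3)(u-5)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Propositions \ref{polygon} and \ref{triangle} together give
\[
\ell(\tau_\beta)\ge2+\frac m4|\alpha\cdot\beta|
\]
for every $\beta\ne0$ and every root $\alpha$. Take $\alpha=e_i-e_j$ and $\beta=n\alpha$. The exact values for $m=3$ and $m=4$ follow by comparison with (a).
\end{proof}

\section{Example: Two Involutions in Every Index}
Let $m\ge3$. Choose a point $\zeta\in C$ of order $2m$, and a point $\eta$ of order 2 outside $\langle\zeta\rangle$. Take $P_1,P_3,P_7,P_8$ general, and define the other five points by
\begin{gather*}
P_1+P_3+P_5=-\zeta,\qquad P_7+P_8+P_9=\eta,\\
P_2=P_1+\eta,\qquad P_4=P_3+\eta,\qquad P_6=P_5+\eta .
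\end{gather*}
Then $\delta=2\zeta$ has order $m$. The orthogonal roots
\[
\rho_1=e_1-e_2,\quad\rho_2=e_3-e_4,\quad\rho_3=e_5-e_6,\quad\rho_4=e_0-e_7-e_8-e_9
\]
all have period $\eta$. The root $\rho_5=e_0-e_1-e_3-e_5$ has period $\zeta$, and $\rho_1+\dots+\rho_4+2\rho_5=F$. So these five roots span a sublattice $R\subset\Lambda$ of type $\mathsf D_4$ on which $2\bar\chi=0$.

Modulo $\delta$, the roots of $R$ have periods $\eta$, $\zeta$ and $\zeta+\eta$, none of which is zero. The period of any other root varies with the four free points. Hence the pencil is unnodal. This shows that the locus in Theorem \ref{main}(b), which has codimension four in $\mathcal M$, is non-empty in every index.

The involution constructed in the proof of Theorem \ref{main}(b) is the product of the reflections in $\rho_1,\dots,\rho_4$. In suitable coordinates with $P_7,P_8,P_9$ as vertices, it is the standard quadratic involution
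\[
\sigma:[x:y:z]\mapsto[yz:xz:xy].
\]
It interchanges $P_1$ with $P_2$, $P_3$ with $P_4$, and $P_5$ with $P_6$. We get
\[
T_{12}^m=\sigma'\circ\sigma ,
\]
where $\sigma'$ acts as the product of the reflections in $\rho_1+mF,\rho_2,\rho_3,\rho_4$. It is an involution of degree $9m^2+2$. By contrast, on a very general pencil of the same index the map $T_{12}^m$ needs at least $2+m/2$ involutions.

\section{Conclusion}
In index at least 3, factorizations into two involutions survive precisely on the symmetric pencils described in Theorems \ref{main}(b) and \ref{weier}. On very general pencils, the factorization into Bertini and Geiser involutions is a shortest one in indices 3 and 4, among factorizations into arbitrary birational involutions. In index 4 the minimal length is known for every iterate, so the constant $\frac12$ in the lower bound cannot be increased uniformly in $m$. For $m\ge5$, and for the higher iterates in index 3, our two bounds differ by a factor less than two. The exact value in these cases remains open.

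\begin{thebibliography}{99}
\bibitem{AS25} J.~Alonso and Yu.~B.~Suris. Geometry of autonomous discrete Painlev\'e equations related to the Weyl group $W(E_8^{(1)})$. arXiv:2512.18288.
\bibitem{AS26} J.~Alonso and Yu.~B.~Suris. Geometry of two- and three-dimensional integrable systems related to affine Weyl groups $W(E_8^{(1)})$ and $W(E_7^{(1)})$. arXiv:2602.21391.
\bibitem{BF} J.~Blanc and J.-P.~Furter. Length in the Cremona group. arXiv:1803.05896.
\bibitem{CC} S.~Cantat and Y.~Cornulier. Distortion in Cremona groups. arXiv:1806.01674.
\bibitem{CD} S.~Cantat and I.~Dolgachev. Rational surfaces with a large group of automorphisms. \emph{J. Amer. Math. Soc.}, 25:863--905, 2012.
\bibitem{CGL} S.~Cantat, V.~Guirardel and A.~Lonjou. Elements generating a proper normal subgroup of the Cremona group. arXiv:1907.03450.
\bibitem{Deserti} J.~D\'eserti. Cremona maps and involutions. arXiv:1708.01569.
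\bibitem{CAG} I.~Dolgachev. \emph{Classical Algebraic Geometry: A Modern View}. Cambridge University Press, 2012.
\bibitem{DM} I.~Dolgachev and G.~Martin. Automorphism groups of rational elliptic and quasi-elliptic surfaces in all characteristics. arXiv:2101.05246.
\bibitem{EP} D.~B.~A.~Epstein and R.~C.~Penner. Euclidean decompositions of noncompact hyperbolic manifolds. \emph{J. Differential Geom.}, 27:67--80, 1988.
\bibitem{Harbourne} B.~Harbourne. Blowings-up of $\mathbb P^2$ and their blowings-down. \emph{Duke Math. J.}, 52:129--148, 1985.
\bibitem{KMNOY} K.~Kajiwara, T.~Masuda, M.~Noumi, Y.~Ohta and Y.~Yamada. Point configurations, Cremona transformations and the elliptic difference Painlev\'e equation. \emph{S\'eminaires et Congr\`es}, 14:169--198, 2006.
\bibitem{KMQ} P.~H.~van der Kamp, D.~I.~McLaren and G.~R.~W.~Quispel. Generalised Manin transformations and QRT maps. arXiv preprint, 2018.
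\bibitem{McMullen} C.~T.~McMullen. Dynamics on blowups of the projective plane. \emph{Publ. Math. IH\'ES}, 105:49--89, 2007.
\bibitem{Penner} R.~C.~Penner. The decorated Teichm\"uller space of punctured surfaces. \emph{Comm. Math. Phys.}, 113:299--339, 1987.
\bibitem{PSWZ} M.~Petrera, Yu.~B.~Suris, K.~Wei and R.~Zander. Manin involutions for elliptic pencils and discrete integrable systems. \emph{Math. Phys. Anal. Geom.}, 24:6, 2021.
\bibitem{Richardson} R.~W.~Richardson. Conjugacy classes of involutions in Coxeter groups. \emph{Bull. Austral. Math. Soc.}, 26:1--15, 1982.
\bibitem{Sakai} H.~Sakai. Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations. \emph{Comm. Math. Phys.}, 220:165--229, 2001.
\bibitem{Wei} K.~Wei. Involutions of Halphen pencils of index 2 and discrete integrable systems. arXiv:2105.03231.
\end{thebibliography}

\end{document}
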